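\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\Aut{\operatorname{Aut}}
\def\M{\mathbb M}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\newcommand{\seq}{\subseteq}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\FHP}{\mathrm{FHP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\wbar}{\bar{w}}
\renewcommand\emptyset{\varnothing}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
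\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\indz}{\ind^{\!\!0}}

\title[Nonforking formulas of measure zero]{Nonforking formulas of measure zero in FHP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give two counterexamples to the statement that, in an amenable theory with the fractional Helly property (FHP), every nonforking formula has positive measure for some invariant Keisler measure (answering a question of Chernikov and Jiang). One has $\SU$-rank $1$, and each of its types has an invariant global extension. The other is simple and $\aleph_0$-categorical. In both, the statement fails over every model. We also show that any connected non-solvable linear algebraic group over $\C$ is, in a suitable FHP expansion of $\C$, a definably amenable group with an $f$-generic subset that is null for all translation invariant measures. So discrete amenability cannot be replaced by definable amenability in the theorem of Chernikov and Jiang on $f$-generic sets.
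\end{abstract}

\maketitle

\section{Introduction}

In an amenable NIP theory, forking is detected by invariant measures. The purpose of this paper is to show that this does not extend to theories with the fractional Helly property.

Let $T$ be a complete theory with monster model $\M$. A formula $\varphi(x,b)$ is \textbf{universally measure zero over $C\subset\M$} if it has measure $0$ for every $\Aut(\M/C)$-invariant global Keisler measure. Any formula that forks over $C$ has this property. For the converse to have a chance, one needs a supply of invariant measures. Following Hrushovski, Krupi\'{n}ski, and Pillay \cite{HKP}, we call $T$ \textbf{amenable} if every complete type over $\emptyset$ extends to an $\Aut(\M)$-invariant global Keisler measure.

Pillay and Stonestrom \cite{PS} proved that if $T$ is NIP and amenable, then a formula forks over $\emptyset$ if and only if it is universally measure zero over $\emptyset$. They also showed that amenability is needed. On the other hand, Chernikov, Hrushovski, Kruckman, Krupi\'{n}ski, Moconja, Pillay, and Ramsey \cite{CHK} constructed an amenable simple theory in which the equivalence fails. Simple $\aleph_0$-categorical theories in which it fails were later found by Marimon \cite{Mar}, and by Braunfeld, Jahel, and Marimon \cite{BJM}.

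The positive result for NIP ultimately relies on Matou\v{s}ek's fractional Helly theorem \cite{Mat}. Recently, Chernikov and Jiang \cite{CJ} introduced the class of \emph{FHP theories}, in which every definable family satisfies such a theorem (see Definition \ref{def:FHP}). This class contains all NIP theories, as well as many unstable simple theories, such as those of pseudofinite fields. They showed that, in an FHP theory, a definable subset of a group is $f$-generic exactly when it has positive measure for some translation invariant measure, provided the group is amenable as a discrete group (Fact \ref{fact:CJ}$(b)$). Problem 5.30 of \cite{CJ} then asks:
\begin{quote}
If $T$ is FHP and amenable, is forking over $\emptyset$ equivalent to being universally measure zero?
\end{quote}
As far as we know, FHP has not been established for any of the earlier counterexamples. We will show that the answer is no, and that the corresponding statement for definably amenable groups is false as well. Here is a summary of the examples.

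\begin{enumerate}[$(1)$]
\item In Section \ref{sec:action}, we construct a supersimple FHP theory of $\SU$-rank $1$ in which every type over every set $C$ has a $C$-invariant global extension. For every small model $M$, there is a formula that does not fork over $\emptyset$ and is universally measure zero over $M$ (hence also over $\emptyset$).
\item In Section \ref{sec:group}, we start with any connected non-solvable linear algebraic group $G$ over $\C$. We find an FHP expansion of $\C$, of $\SU$-rank $1$, in which $G$ has a translation invariant type, and also an $f$-generic subset that is null for every translation invariant measure. Together with \cite{CJ}, this characterizes solvability of $G$ (Corollary \ref{cor:solvable}).
\item In Section \ref{sec:omega}, we construct an amenable simple FHP theory which is $\aleph_0$-categorical. Again, for every small model $M$, there is a formula that does not fork over $\emptyset$ and is universally measure zero over $M$.
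\end{enumerate}

Each example is obtained by adding a generic coloring to a stable theory. The colorings are flexible enough that, given finitely many consistent requirements, a suitably chosen random coloring meets each of them with probability bounded away from $0$. This yields FHP. However, the random coloring depends on the given requirements, and there is no invariant way to choose it.

The use of generic colorings of a free action to obstruct invariant measures is due to \cite{CHK}. It was extended to stable nfcp groups by Chernikov \cite{Ch}, in his counterexample to Petrykowski's conjecture. Examples $(1)$ and $(2)$ follow this method. What we add is a family of colorings, available for any finitely generated non-amenable group, in which arbitrarily many local patterns can be glued together. Example $(3)$ is instead built on Hrushovski's $\aleph_0$-categorical stable pseudoplane. The computation of measures there is an elementary instance of an independence phenomenon found by Jahel and Tsankov \cite{JT}, which was first applied to this kind of problem by Marimon \cite{Mar}.

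The paper is organized as follows. Section \ref{sec:prelim} recalls the definitions, proves the gluing lemma, and shows that the resulting generic expansions of strongly minimal theories are FHP (Theorem \ref{thm:generic}). The three examples are in Section \ref{sec:examples}. Section \ref{sec:omega} does not depend on Sections \ref{sec:colorings} and \ref{sec:generic}.

\section{Fractional Helly and Generic Colorings}\label{sec:prelim}

\subsection{Preliminaries}

Letters $a,b,x,y,\ldots$ may denote finite tuples. A \emph{global Keisler measure} in $x$ is a finitely additive probability measure on the definable subsets of $\M^x$. We identify it with the corresponding regular Borel measure on $S_x(\M)$.

\begin{definition}\label{def:FHP}
Fix $k\geq 1$. A formula $\varphi(x,y)$ has $\FHP_k$ if for every $\alpha>0$ there is $\beta>0$ with the following property. Suppose $n\geq k$, $b_1,\ldots,b_n\in\M^y$ (repetitions are allowed), and $\{\varphi(x,b_i):i\in I\}$ is consistent for at least $\alpha\binom{n}{k}$ of the $k$-element sets $I\seq\{1,\ldots,n\}$. Then at least $\beta n$ of the formulas $\varphi(x,b_i)$ have a common solution.

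The theory $T$ is \textbf{FHP} if every formula has $\FHP_k$ for some $k$.
\end{definition}

A definable group $G$ is \emph{definably amenable} if it carries a global Keisler measure invariant under left translation. A definable set $Y\seq G$ is \emph{$f$-generic} if there is a small model, over which $Y$ is defined, such that no left translate of $Y$ forks over it. We will use two results from \cite{CJ} (see Sections 2.1 and 5 there).

\begin{fact}[Chernikov--Jiang]\label{fact:CJ}$~$
\begin{enumerate}[$(a)$]
\item If every formula $\varphi(x,y)$ with $x$ a single variable has $\FHP_k$ for some $k$, then $T$ is FHP.
\item Suppose $T$ is FHP and $G$ is a definable group such that $G(M)$ is amenable as a discrete group for some $M\models T$. Then a definable set $Y\seq G$ is $f$-generic if and only if $\mu(Y)>0$ for some left invariant measure $\mu$.
\end{enumerate}
\end{fact}

\begin{remark}\label{rem:nondiv}
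Let $(b_i)_{i<\omega}$ be indiscernible. Suppose there is $\epsilon>0$ such that, for all $n$, at least $\epsilon n$ of the formulas $\varphi(x,b_0),\ldots,\varphi(x,b_{n-1})$ have a common solution. Then $\{\varphi(x,b_i):i<\omega\}$ is consistent, by indiscernibility. This is how we will obtain simplicity.
\end{remark}

All of our theories are expansions of a stable $\cL_0$-theory $T_0$ with quantifier elimination, by predicates that we think of as colors. We write $\acl_0$, $\tp_0$, $\stp_0$, $\equiv^0$, and $\indz$ for the usual notions computed in $T_0$. A set $A$ is \emph{closed} if $A=\acl_0(A)$. An \emph{embedding} of a closed set is an $\cL_0$-elementary map that preserves colors. Note that its image is again closed.

\subsection{Good colorings of free actions}\label{sec:colorings}

Fix a finitely generated non-amenable group $\Gamma$. By F{\o}lner's criterion, there is a finite symmetric generating set $S\seq\Gamma$, with $1\in S$, such that $|SA|\geq 3|A|$ for all finite $A\seq\Gamma$. The same inequality then holds in any free $\Gamma$-set $X$. The \emph{distance} between $u,v\in X$ is the least $r$ such that $u\in S^rv$ (or $\infty$ if there is none). A set $V\seq X$ is \emph{$R$-separated} if distinct points of $V$ are at distance greater than $R$.

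Our colors are the elements of $S$, together with a new symbol $0$, which we call \emph{blank}.

\begin{definition}\label{def:good}
A \textbf{good coloring} of a free $\Gamma$-set $X$ is a map $c\colon X\to S\cup\{0\}$ such that, whenever $c(v)\neq 0$, there are at least two $s\in S$ with $c(sv)=s$.
\end{definition}

If $c(sv)=s$, we say that $sv$ \emph{supports} $v$. So a non-blank point supports exactly one point, but needs two supporters. Goodness can be checked on each orbit separately, and the blank coloring is good. The next lemma is a variation on the usual derivation of paradoxical decompositions from Hall's theorem.

\begin{lemma}\label{lem:glue}$~$
\begin{enumerate}[$(a)$]
\item For every $r$ there is an integer $R(r)>2r$ with the following property. If $X$ is a free $\Gamma$-set, $V\seq X$ is $R(r)$-separated, and $c_v$ is a good coloring of $X$ for each $v\in V$, then some good coloring agrees with $c_v$ on $S^rv$ for all $v\in V$.
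\item Every free $\Gamma$-set has a good coloring with no blank points.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the finite sets $F$ with $S^r\seq F\seq\Gamma$, choose one minimizing the nonnegative integer $|SF|-2|F|$. Comparing $F$ to $F\cup A$, we see that
\[
|SA\setminus SF|\geq 2|A|\quad\text{for all finite $A\seq\Gamma\setminus F$.}\tag{$\dagger$}
\]
Let $m=|SF|$ and choose $\rho\geq r$ with $SF\seq S^\rho$. Set $\ell=\rho+1+2m$ and $R(r)=2\ell$. Given $V$ as in $(a)$, let $U=X\setminus FV$ and $W=X\setminus SFV$.

We first show that $|SA\cap W|\geq 2|A|$ for all finite $A\seq U$. Join two points of $A$ if their distance is at most $2$. If $A'$ and $A''$ are distinct components of this graph, then $SA'\cap SA''=\emptyset$. So we may assume $A$ is connected. Let $V_0$ be the set of $v\in V$ such that $SA$ meets $SFv$. If $V_0=\emptyset$ then $SA\seq W$, and if $|V_0|=1$ then $(\dagger)$ applies. Suppose $|V_0|\geq 2$, and fix $v\in V_0$. Then $A$ contains a point within distance $\rho+1$ of $v$, and also a point at distance greater than $2\ell-\rho-1\geq\ell$ from $v$. Following a path between them, we find $m$ points of $A$ in $S^\ell v$. The sets $S^\ell v$, for $v\in V_0$, are pairwise disjoint, and so $|A|\geq m|V_0|$. Therefore
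\[
|SA\cap W|\geq 3|A|-m|V_0|\geq 2|A|.
\]

Now apply Hall's theorem for locally finite bipartite graphs \cite{Hall} to two copies of $U$. We obtain, for each $u\in U$, two points of $Su\cap W$, with all chosen points distinct. If $su$ is chosen for $u$, set $c(su)=s$. Give the remaining points of $W$ the color $1$. Finally, let $c$ agree with $c_v$ on $SFv$ for each $v\in V$ (these sets are pairwise disjoint). Every point of $U$ has two supporters by construction. If $u\in Fv$, then $c$ agrees with $c_v$ on $Su$, which contains $u$. So the condition in Definition \ref{def:good} holds at $u$ as well. This proves $(a)$, and the case $V=\emptyset$ proves $(b)$.
\end{proof}

A \emph{pattern} of length $k$ in $X$ is a pair $(\zbar,\eta)$, where $\zbar\in X^k$ and $\eta\in (S\cup\{0\})^k$. A coloring $c$ \emph{realizes} it if $c(z_i)=\eta_i$ for all $i$. The pattern is \emph{admissible} if some good coloring realizes it.

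\begin{lemma}\label{lem:pattern}
Fix $k\geq 1$.
\begin{enumerate}[$(a)$]
\item There is a finite set $E\seq\Gamma$ such that admissibility of a pattern $(\zbar,\eta)$ of length at most $k$ depends only on $\eta$ and on which of the equations $z_i=\gamma z_j$, for $\gamma\in E$, hold.
\item There is $\epsilon>0$ such that, given $n$ admissible patterns of length at most $k$ in a free $\Gamma$-set, some good coloring realizes at least $\epsilon n$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r_0=0$ and $r_{j+1}=R(r_j)$. Given a pattern of length at most $k$, there is $j<k^2$ such that no distance between two of its points lies in the interval $(r_j,r_{j+1}]$. Call the least such $j$ the \emph{scale} of the pattern. Choose a maximal $r_{j+1}$-separated set of points of the pattern, and call these its \emph{centers}. Every point of the pattern is then within distance $r_j$ of exactly one center.

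$(a)$ By Lemma \ref{lem:glue}$(a)$, a pattern of scale $j$ is admissible if and only if, for each center $v$, its restriction to $S^{r_j}v$ is admissible. The latter depends only on $\eta$ and the equations $z_i=\gamma v$ with $\gamma\in S^{r_j}$. So we can take $E=S^{r_{k^2}}$.

$(b)$ At the cost of a factor $k^2$, we may assume all of the patterns have the same scale $j$. Write $r=r_j$ and $R=r_{j+1}$. Let $\Lambda$ be the finite set of restrictions to $S^r$ of good colorings of $\Gamma$, and let $Z$ be the finite set of points occurring in the patterns. Give each $z\in Z$ a label $\lambda_z\in\Lambda\cup\{*\}$, uniformly and independently at random. Let $V$ be the set of $v\in Z$ such that $\lambda_v\neq *$ and all other points of $Z\cap S^Rv$ have label $*$. Then $V$ is $R$-separated. So by Lemma \ref{lem:glue}$(a)$, there is a good coloring $c$ with $c(\gamma v)=\lambda_v(\gamma)$ for all $v\in V$ and $\gamma\in S^r$.

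Consider one of the patterns, realized by a good coloring $c_0$. Then $c$ also realizes it provided that, for each center $v$, the label $\lambda_v$ is the map $\gamma\mapsto c_0(\gamma v)$, and all other points of $Z\cap S^Rv$ have label $*$. These demands are compatible, since the centers are $R$-separated, and they involve at most $k|S^R|$ labels. So they are met with probability at least $(|\Lambda|+1)^{-k|S^R|}$. The result follows by taking expectations.
\end{proof}

\subsection{Generic good colorings}\label{sec:generic}

Let $T_0$ be a countable complete $\cL_0$-theory with quantifier elimination and finitely many sorts, each of which is strongly minimal. Let $X$ be a $\emptyset$-definable set on which $\Gamma$ acts freely by $\emptyset$-definable permutations. If $A$ is closed, then the set $X(A)$ of points of $X$ with coordinates in $A$ is a union of orbits.

Expand $\cL_0$ by a predicate on $X$ for each color. A \emph{colored model} is a model $M$ of $T_0$ together with a good coloring $c$ of $X(M)$. Note that if $N\succ M$ in $\cL_0$, then $c$ can be combined with any good coloring of $X(N)\setminus X(M)$. We now axiomatize the generic colored models, in the manner of \cite{CP}, \cite{CHK}, and \cite{Ch}.

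\begin{definition}\label{def:basic}
A \textbf{basic formula} is a formula $\chi(x,y)$ of the form
\[
\textstyle\exists\zbar\,\big(\psi(x,\zbar,y)\wedge\bigwedge_{i=1}^k c(z_i)=\eta_i\big),
\]
where $x$ is a single variable, $z_1,\ldots,z_k$ range over $X$, and $\psi$ is an $\cL_0$-formula with the following properties in all models of $T_0$.
\begin{enumerate}[$(i)$]
\item If $\psi(x,\zbar,y)$ holds, then $(\zbar,\eta)$ is admissible.
\item For each $i$, and any values of $y$ and $z_i$, only finitely many values of $x$ can be completed to a solution of $\psi$.
\end{enumerate}
A tuple $b$ is \emph{valid} for $\chi$ if $\exists\zbar\,\psi(x,\zbar,b)$ has infinitely many solutions.
\end{definition}

Validity is $\cL_0$-definable by strong minimality. Let $T^*$ be the theory of colored models in which $\chi(x,b)$ has infinitely many solutions whenever $\chi$ is basic and $b$ is valid for $\chi$.

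\begin{remark}\label{rem:new}
Suppose $M$ is a colored model and $b\in M$ is valid for $\chi$. Let $N\succ M$ in $\cL_0$, and fix $a\in N\setminus M$ in the sort of $x$. By strong minimality, $\psi(a,\zbar,b)$ holds for some $\zbar$ from $N$. By $(ii)$, each $z_i$ lies in $X(N)\setminus X(M)$. So by $(i)$, we can extend the coloring to $N$ so that $\chi(a,b)$ holds. Iterating this, we see that every colored model extends to a model of $T^*$.
\end{remark}

\begin{lemma}\label{lem:QE}$~$
\begin{enumerate}[$(a)$]
\item Any embedding of a closed subset of a model of $T^*$ into a model of $T^*$ is elementary.
\item Suppose $M\models T^*$, $A\seq M$ is closed, and $a\in M\setminus A$ is a singleton. Then every formula in $\tp(a/A)$ is implied by some $\chi(x,b)$, where $\chi$ is basic and $b\in A$ is valid for $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $M$, $A$, and $a$ as in $(b)$. Enumerate $B=\acl_0(Aa)$, using the variable $x$ for $a$. Let $\Sigma$ be the set of $\cL_0$-formulas and color conditions over $A$ satisfied by this enumeration, and let $\Sigma_0\seq\Sigma$ be finite.

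The $\cL_0$-part of $\Sigma_0$ can be written as one formula $\theta(x,\wbar,b)$, with $b\in A$. Apart from conditions on $X(A)$, which hold automatically, the color conditions in $\Sigma_0$ describe an admissible pattern $(\zbar^*,\eta)$ in $X(B)\setminus X(A)$. By exchange, $a\in\acl_0(Az^*_i)$ for each $i$. After enlarging $b$, this is witnessed by an $\cL_0$-formula $\alpha_i(x,z_i,y)$ which always has finitely many solutions in $x$. Let $\psi(x,\zbar,y)$ say that:
\begin{itemize}
\item $\theta(x,\wbar,y)$ holds for some $\wbar$ such that each $z_i$ is the subtuple of $x\wbar y$ corresponding to $z_i^*$,
\item $\alpha_i(x,z_i,y)$ holds for all $i$, and
\item $(\zbar,\eta)$ is admissible.
\end{itemize}
The last clause is first-order by Lemma \ref{lem:pattern}$(a)$. We obtain a basic formula $\chi$, and $b$ is valid for $\chi$ since $a\notin\acl_0(b)$. Every solution of $\chi(x,b)$ extends to a solution of $\Sigma_0$.

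Now suppose $f$ embeds $A$ in a sufficiently saturated $M'\models T^*$. Then $f(b)$ is valid for $\chi$. So the image of $\Sigma$ under $f$ is finitely satisfiable in $M'$, and hence $f$ extends to an embedding of $B$. Part $(a)$ follows by back-and-forth. By $(a)$, $\Sigma$ implies $\tp(a/A)$. So any formula in $\tp(a/A)$ is implied by some finite $\Sigma_0$, and thus by the associated $\chi(x,b)$.
\end{proof}

Let $T$ be a completion of $T^*$, with monster model $\M$. By Remark \ref{rem:new} and Lemma \ref{lem:QE}$(a)$, any colored model $N$ extending $\M$ is contained in an elementary extension of $\M$. Thus every tuple $a$ from $N$ has a well defined global type $\tp(a/\M)$, which depends only on $\acl_0(\M a)$ and its coloring.

\begin{lemma}\label{lem:spread}
Let $\varphi(x,y)$ be a formula with $x$ a single variable.
\begin{enumerate}[$(a)$]
\item There is a bound on the size of the finite sets of the form $\varphi(\M,b)$.
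\item There is $\epsilon>0$ such that, if $\varphi(\M,b_i)$ is infinite for $1\leq i\leq n$, then at least $\epsilon n$ of the formulas $\varphi(x,b_i)$ have a common solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a basic formula $\chi(x,y')$, let $\theta_\chi(y)$ say that there is some $y'$, valid for $\chi$, such that $\chi(x,y')$ implies $\varphi(x,y)$. If $\theta_\chi(b)$ holds then $\varphi(\M,b)$ is infinite. Conversely, if $\varphi(\M,b)$ is infinite then it is not contained in $\acl_0(b)$, and so some $\theta_\chi(b)$ holds by Lemma \ref{lem:QE}$(b)$. The set of $b$ for which $\varphi(\M,b)$ is infinite is also type-definable. So by compactness, it is defined by a disjunction of finitely many $\theta_\chi$. This yields $(a)$, again by compactness.

For $(b)$, let $k\geq 1$ bound the lengths of the patterns in these finitely many basic formulas. For each $i$, choose one of them, $\chi_i$, and a valid $b'_i$ such that $\chi_i(x,b'_i)$ implies $\varphi(x,b_i)$. Fix $N\succ\M$ in $\cL_0$, and $a\in N\setminus\M$ in the sort of $x$. By Remark \ref{rem:new}, for each $i$ there is an admissible pattern in $X(N)\setminus X(\M)$ whose realization ensures $\chi_i(a,b'_i)$. By Lemma \ref{lem:pattern}$(b)$, we can extend the coloring to $N$ so as to realize at least $\epsilon n$ of these patterns, where $\epsilon$ depends only on $k$. Then $\tp(a/\M)$ contains at least $\epsilon n$ of the formulas $\varphi(x,b_i)$.
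\end{proof}

\begin{theorem}\label{thm:generic}
Every completion $T$ of $T^*$ is FHP, and is supersimple with each sort of $\SU$-rank $1$. Algebraic closure and forking independence in $T$ are the same as in $T_0$.
\end{theorem}
\begin{proof}
We have $\acl=\acl_0$ by Lemma \ref{lem:QE}$(b)$. By Lemma \ref{lem:spread}$(b)$ and Remark \ref{rem:nondiv}, a formula in one variable with infinitely many solutions does not divide over any set. Therefore it does not fork over any set. So each sort has $\SU$-rank $1$. It follows that $T$ is supersimple and that forking independence is algebraic independence.

By Fact \ref{fact:CJ}$(a)$, it remains to show that any $\varphi(x,y)$, with $x$ a single variable, has $\FHP_2$. Let $m\geq 1$ and $\epsilon>0$ be given by Lemma \ref{lem:spread}. Suppose that at least $\alpha\binom{n}{2}$ pairs of the sets $\varphi(\M,b_1),\ldots,\varphi(\M,b_n)$ intersect. If at least $\alpha n/4$ of these sets are infinite, then at least $\epsilon\alpha n/4$ have a common point. Otherwise, at least $\frac{\alpha}{2}\binom{n}{2}$ of the intersecting pairs consist of two finite sets. So one of the finite sets meets at least $\alpha(n-1)/2\geq\alpha n/4$ others, and one of its points lies in at least $\alpha n/4m$ of them.
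\end{proof}

\section{The Counterexamples}\label{sec:examples}

\subsection{A generic family of colorings of a free action}\label{sec:action}

Our first example is the most direct answer to \cite[Problem 5.30]{CJ}.

Let $\Gamma$ be the free group of rank $2$. Let $T_0$ be the theory with two sorts: a pure infinite set $O$, and a nonempty free $\Gamma$-set $P$ (with a function symbol for each element of $\Gamma$). This theory has quantifier elimination, both sorts are strongly minimal, and the closed sets are the substructures. Let $\Gamma$ act on $X=O\times P$ through the second coordinate, and let $T$ be the theory $T^*$ from Section \ref{sec:generic}. Since $\acl_0(\emptyset)=\emptyset$, $T$ is complete by Lemma \ref{lem:QE}$(a)$.

\begin{claim}\label{claim:inv}
Every complete type over a small set $C$ has an $\Aut(\M/C)$-invariant global extension.
\end{claim}
\begin{proof}
Fix a tuple $a$. Let $D$ and $A$ be the substructures generated by $C$ and $Ca$. In some $N\succ\M$ (in $\cL_0$), take a copy $A^*$ of $A$ over $D$ such that $A^*\cap\M=D$, and let $a^*$ be the copy of $a$. Color $X(A^*)$ in the same way as $X(A)$, and leave all other points of $X(N)\setminus X(\M)$ blank. This is a good coloring, and $\tp(a^*/\M)$ extends $\tp(a/C)$. If $\sigma\in\Aut(\M/C)$, then $\sigma\cup\mathrm{id}_{A^*}$ is an embedding of the closed set $\M\cup A^*$. So $\sigma$ fixes $\tp(a^*/\M)$ by Lemma \ref{lem:QE}$(a)$.
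\end{proof}

Now let $M$ be a small model. Choose $b\in P\setminus M$ such that $c(o,v)=0$ for all $o\in O(M)$ and $v\in\Gamma b$. (Such an element exists in a colored model extending $\M$, and hence in $\M$ by saturation.) Let $\varphi(x,y)$ be the formula $c(x,y)\neq 0$, with $x$ of sort $O$ and $y$ of sort $P$.

\begin{claim}\label{claim:null1}
$\varphi(x,b)$ does not fork over $\emptyset$, but is universally measure zero over $M$.
\end{claim}
\begin{proof}
Add a new element $o$ to $O(\M)$, and use Lemma \ref{lem:glue}$(b)$ to color $\{o\}\times P(\M)$ with no blank points. Then $\tp(o/\M)$ contains $\varphi(x,v)$ for every $v\in P(\M)$. It is not algebraic, and so it does not fork over $\emptyset$ by Theorem \ref{thm:generic}.

Let $\mu$ be an $\Aut(\M/M)$-invariant measure in $x$. By Lemma \ref{lem:QE}$(a)$ and the choice of $b$, we have $sb\equiv_M b$ for all $s\in S$. Every solution of $\varphi(x,b)$ satisfies $c(x,sb)=s$ for at least two $s\in S$. Therefore
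\[
2\mu(\varphi(x,b))\leq\sum_{s\in S}\mu(c(x,sb)=s)=\sum_{s\in S}\mu(c(x,b)=s)=\mu(\varphi(x,b)),
\]
and so $\mu(\varphi(x,b))=0$.
\end{proof}

Combining these claims with Theorem \ref{thm:generic}, we have the following result.

\begin{theorem}\label{thm:rank1}
There is a supersimple FHP theory of $\SU$-rank $1$ such that:
\begin{enumerate}[$(i)$]
\item every type over a small set $C$ has an $\Aut(\M/C)$-invariant global extension (so the theory is amenable), and
\item for every small model $M$, some formula does not fork over $\emptyset$ and is universally measure zero over $M$, and hence over $\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}
A step in the proof for NIP theories in \cite{PS} is to find finitely many nonforking global types such that each conjugate of $\varphi(x,b)$ lies in one of them. In our example, a single nonforking type contains all of the conjugates. So the theorem of \cite{PS} would still fail for FHP theories if one added this covering property to the hypotheses.
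\end{remark}

\subsection{Algebraic groups}\label{sec:group}

In a definably amenable NIP group, the $f$-generic sets are exactly those with positive measure for some left invariant measure \cite{CS}. Fact \ref{fact:CJ}$(b)$ gives the same conclusion in FHP theories, but under a stronger amenability assumption. We now show that the stronger assumption is needed.

Let $G$ be a connected non-solvable linear algebraic group over $\C$. By the Tits alternative \cite{Tits}, $G(\C)$ has a free subgroup $\Gamma$ of rank $2$. Fix a countable algebraically closed field $K\seq\C$ such that $G$ is defined over $K$ and $\Gamma\leq G(K)$. Let $T_0$ be the theory of $\C$ with constants for $K$, and let $\Gamma$ act on $X=G$ by left multiplication. Let $T$ be any completion of $T^*$. The underlying field of a model of $T$ of size $2^{\aleph_0}$ is isomorphic to $\C$ over $K$, and so $T$ is the theory of an expansion of $\C$. Set
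\[
Y=\{v\in G:c(v)\neq 0\}.
\]

\begin{claim}
$G$ has a left invariant global type, and $Y$ is $f$-generic. However, $\mu(Y)=0$ for every left invariant measure $\mu$ on $G$.
\end{claim}
\begin{proof}
Let $a$ be a generic point of $G$ over the field $\M$, and let $N$ be the algebraic closure of $\M(a)$. First, leave all of $G(N)\setminus G(\M)$ blank. For any $g\in G(\M)$, the point $ga$ is also generic over $\M$, and $\M(ga)=\M(a)$. So there is a field automorphism of $N$ over $\M$ sending $a$ to $ga$. It preserves the coloring, and thus $\tp(a/\M)=\tp(ga/\M)$ by Lemma \ref{lem:QE}$(a)$. So this type is left invariant.

Next, use Lemma \ref{lem:glue}$(b)$ to color $G(N)\setminus G(\M)$ with no blank points. For this coloring, $\tp(a/\M)$ contains $x\in gY$ for all $g\in G(\M)$, since $g^{-1}a\notin G(\M)$. This type does not fork over $\emptyset$ by Theorem \ref{thm:generic}. So $Y$ is $f$-generic.

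Finally, let $Y_s=\{v\in G:c(v)=s\}$ for $s\in S$. These sets partition $Y$, and each point of $Y$ lies in at least two of the sets $s^{-1}Y_s$. So if $\mu$ is left invariant, then $2\mu(Y)\leq\sum_{s\in S}\mu(Y_s)=\mu(Y)$.
\end{proof}

Since solvable groups are amenable, the claim together with Theorem \ref{thm:generic} and Fact \ref{fact:CJ}$(b)$ gives a characterization.

\begin{corollary}\label{cor:solvable}
Let $G$ be a connected linear algebraic group over $\C$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $G$ is solvable.
\item In every FHP expansion of the field $\C$ in which $G$ is definably amenable, each $f$-generic subset of $G$ has positive measure for some left invariant measure.
\end{enumerate}
\end{corollary}

\subsection{Generic independent sets in a pseudoplane}\label{sec:omega}

The previous examples depend on a definable action of a non-amenable group, and are far from $\aleph_0$-categorical. In this section we replace the action with Hrushovski's pseudoplane \cite{Hr} (see \cite{Wag} for a published account). We need only the following.

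\begin{fact}[Hrushovski]\label{fact:Hr}
There is an $\aleph_0$-categorical stable graph in which every vertex has infinitely many neighbors and, for some $d\geq 1$, every nonempty finite subgraph has a vertex of degree at most $d$.
\end{fact}

The last property holds because there is a fixed $\alpha>0$ such that each finite subgraph $A$ has at most $|A|/\alpha$ edges. Note that it excludes the complete bipartite graph $K_{d+1,d+1}$ as a subgraph.

Let $T_0$ be the theory with two sorts: a graph $P$ as in Fact \ref{fact:Hr}, and a pure infinite set $O$. This theory is $\aleph_0$-categorical and stable, and we Morleyize it. We use standard facts about stable theories from \cite[Chapter 1]{Pil}.

\begin{lemma}\label{lem:edges}$~$
\begin{enumerate}[$(a)$]
\item If $D$ is closed, then a vertex outside $D$ has at most $d$ neighbors in $D$.
\item If $A$, $B$, and $D\seq A\cap B$ are closed, and $A\indz_D B$, then $A\cap B=D$ and there are no edges between $A\setminus D$ and $B\setminus D$.
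\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ holds since a vertex outside $D$ has infinitely many conjugates over $D$. For $(b)$, the first assertion is standard. Suppose $v\in A\setminus D$ is adjacent to $w\in B\setminus D$. Take a Morley sequence $w_0,\ldots,w_d$ in $\stp_0(w/D)$ which is independent from $v$ over $D$. The $w_i$ are distinct, and all are adjacent to $v$ by stationarity. But $v\notin\acl_0(Dw_0\ldots w_d)$, contradicting $(a)$.
\end{proof}

A \emph{cell} of a set $A$ is a pair in $O(A)\times P(A)$. Two cells $(o,v)$ and $(o',w)$ are \emph{adjacent} if $o=o'$ and $v$ is adjacent to $w$. In this section, a \emph{good coloring} of $A$ is a set $R$ of pairwise non-adjacent cells of $A$. We regard $R$ as a new binary relation.

\begin{remark}\label{rem:amalg}
In the situation of Lemma \ref{lem:edges}$(b)$, suppose $R_A$ and $R_B$ are good colorings of $A$ and $B$ that agree on $D$. Then $R_A\cup R_B$ is a good coloring of any set containing $A\cup B$, and it restricts to $R_A$ and $R_B$. Indeed, suppose $(o,v)\in R_A$ is adjacent to $(o,w)\in R_B$. Then $o\in D$, and one of $v,w$ is in $D$. So both cells are in $R_A$ or both are in $R_B$, which is impossible.
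\end{remark}

By Remark \ref{rem:amalg} and a union of chains, there is a model of $T_0$ with a good coloring and the following \emph{extension property}: if $A$ is a finite closed subset, and $B\supseteq A$ is a finite closed set (in any model of $T_0$) with a good coloring extending that of $A$, then $B$ embeds in the model over $A$. Since $T_0$ is $\aleph_0$-categorical, the extension property is first-order. Let $T$ be the theory of models of $T_0$ with a good coloring and the extension property.

By back-and-forth, embeddings of closed sets between models of $T$ are elementary. Since $\acl_0(\emptyset)$ has no cells, it follows that $T$ is complete and $\aleph_0$-categorical. Let $\M$ be its monster model, with coloring $R^\M$. By compactness, the extension property holds in $\M$ for all small closed sets. Moreover, if $N\succ\M$ in $\cL_0$, and $N$ has a good coloring extending $R^\M$, then $N$ is contained in an elementary extension of $\M$. So as before, each tuple from $N$ has a well defined global type. We call a cell of $N$ \emph{new} if it is not a cell of $\M$.

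\begin{definition}
Let $p(x)$ be a global $\cL_0$-type, realized by $a^*$ in $N\succ\M$. A formula $\varphi(x,b)$ over $\M$ is \textbf{compatible with $p$} if $\varphi(x,b)\in\tp(a^*/\M)$ for some good coloring of $N$ extending $R^\M$.
\end{definition}

For the next two lemmas, fix a formula $\varphi(x,y)$, and let $m$ bound $|\acl_0(ab)|$ for all tuples $ab$ in the sorts of $xy$. Fix $p$, $a^*$, and $N$ as in the definition.

\begin{lemma}\label{lem:random}
If $\varphi(x,b_1),\ldots,\varphi(x,b_n)$ are all compatible with $p$, then at least $\epsilon n$ of them have a common solution, where $\epsilon=2^{-m^2(d+1)}$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the set of new cells of $\acl_0(a^*b_i)$, and let $Z=\bigcup_i Z_i$. By Fact \ref{fact:Hr}, we can order $Z$ so that each cell has at most $d$ later neighbors. Choose $Y\seq Z$ uniformly at random, and set
\[
R'=R^\M\cup\{z\in Y:\text{$z$ has no neighbor in $R^\M$ and no later neighbor in $Y$}\}.
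\]
This is a good coloring of $N$ extending $R^\M$.

Fix $i$, and let $R_i$ be a coloring witnessing that $\varphi(x,b_i)$ is compatible with $p$. The cells in $Z_i\cap R_i$ are pairwise non-adjacent and have no neighbors in $R^\M$. So with probability at least $\epsilon$, the set $Y$ contains these cells, and omits both their later neighbors and the rest of $Z_i$. In that case $R'$ agrees with $R_i$ on $\acl_0(a^*b_i)$, and so $\varphi(a^*,b_i)$ holds for $R'$. Now take expectations.
\end{proof}

\begin{lemma}\label{lem:compatible}
Suppose $p$ does not fork over $C$ in $T_0$, and $\M\models\varphi(a,b)$. Assume that $a\equiv^0_{b\wbar}a^*$ for every tuple $\wbar$ from $\acl_0(Cb)$ of length at most $m(d+1)$. Then $\varphi(x,b)$ is compatible with $p$.
\end{lemma}
\begin{proof}
Let $D=\acl_0(Cb)$ and $B=\acl_0(a^*b)$. Let $W$ consist of $B\cap\M$ together with all neighbors in $\M$ of vertices in $B\setminus\M$. Since $\acl_0(a^*D)\indz_D\M$, Lemma \ref{lem:edges} gives $W\seq D$ and $|W|\leq m(d+1)$. So there is an $\cL_0$-elementary map $f\colon B\cup W\to\M$ which fixes $W$ pointwise and sends $a^*$ to $a$. Set
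\[
R'=R^\M\cup\{z:\text{$z$ is a cell of $B$ and $f(z)\in R^\M$}\}.
\]
Since $f$ fixes $B\cap\M$, the set $R'$ extends $R^\M$, and $f$ is an embedding of $B$. So it suffices to show that $R'$ is good.

Suppose $z=(o,v)$ and $z'=(o,w)$ are adjacent cells in $R'$. At least one is new, say $z$, and so $z$ is a cell of $B$. If $z'$ is also new, then it is a cell of $B$. Otherwise $o\in B\cap\M$ and $v\in B\setminus\M$, so $o,w\in W$ and $f(z')=z'$. Either way, $f(z)$ and $f(z')$ are adjacent cells in $R^\M$, which is a contradiction.
\end{proof}

\begin{claim}\label{claim:simple}
If $a\indz_C B$ then $\tp(a/BC)$ does not divide over $C$. Thus $T$ is simple.
\end{claim}
\begin{proof}
Fix $\varphi(x,b)\in\tp(a/BC)$ and a $C$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_0=b$. This sequence is indiscernible over $\acl^{\eq}(C)$, so we can choose $a_i$ with $a_ib_i\equiv_{\acl^{\eq}(C)}ab$. Let $p$ be the global nonforking extension of $\stp_0(a/C)$ in $T_0$. By stationarity, $a_i$ realizes the restriction of $p$ to $\acl_0(Cb_i)$. So each $\varphi(x,b_i)$ is compatible with $p$ by Lemma \ref{lem:compatible}. Now Lemma \ref{lem:random} and Remark \ref{rem:nondiv} show that $\{\varphi(x,b_i):i<\omega\}$ is consistent. Simplicity follows from local character of $\indz$.
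\end{proof}

\begin{claim}
$T$ is FHP.
\end{claim}
\begin{proof}
Fix $\varphi(x,y)$, with $m$ and $\epsilon$ as above. By $\aleph_0$-categoricity, there is a finite set $\Delta$ containing, up to equivalence, every $\cL_0$-formula $\delta(x;y,\wbar)$ with $|\wbar|\leq m(d+1)$. Since $T_0$ is stable, there is $k$ such that every point of $S_\Delta(\M)$ has Cantor--Bendixson rank less than $k$. We show that $\varphi$ has $\FHP_k$.

Given $a\in\M^x$ and a finite set $C$, let $F(a/C)\seq S_\Delta(\M)$ be the closed set of $\Delta$-types consistent with $\tp_0(a/\acl_0(C))$. Let $r(a/C)$ be the maximal rank of a point of $F(a/C)$. The points of this rank form a finite set, which is invariant under $\cL_0$-automorphisms fixing $\acl_0(C)$. So each of them is definable over $\acl_0^{\eq}(C)$, and hence extends to a complete global $\cL_0$-type that does not fork over $C$. Choose one such extension for each of these points, as $a$ varies, and call the resulting set $Q(C)$. By $\aleph_0$-categoricity, there is $q$ such that $|Q(C)|\leq q$ whenever $|C|\leq k|y|$.

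Suppose $\M\models\varphi(a,b)$ and $r(a/Cb)=r(a/C)$. Since $F(a/Cb)\seq F(a/C)$, some $p\in Q(C)$ has its restriction to $\Delta$ in $F(a/Cb)$. Then $p$ agrees with $\tp_0(a/\acl_0(Cb))$ on all instances of $\Delta$ over $\acl_0(Cb)$. So by Lemma \ref{lem:compatible}, $\varphi(x,b)$ is compatible with a type in $Q(C)$.

Now fix $b_1,\ldots,b_n$ with $n\geq k$, and suppose at least $\alpha\binom{n}{k}$ of the $k$-element subfamilies of $\varphi(x,b_1),\ldots,\varphi(x,b_n)$ are consistent. Choose distinct indices $i_1,\ldots,i_k$ uniformly at random, and let $C_j$ be the set of coordinates of $b_{i_1},\ldots,b_{i_j}$. With probability at least $\alpha$, the formulas $\varphi(x,b_{i_1}),\ldots,\varphi(x,b_{i_k})$ have a common solution $a$. In that case,
\[
k>r(a/C_0)\geq r(a/C_1)\geq\ldots\geq r(a/C_k)\geq 0,
\]
and so two consecutive terms are equal. Therefore there is a fixed $j<k$ such that, with probability at least $\alpha/k$, the formula $\varphi(x,b_{i_{j+1}})$ is compatible with a type in $Q(C_j)$. By averaging, we can fix $i_1,\ldots,i_j$ so that this holds for at least $\frac{\alpha}{k}(n-j)\geq\alpha n/k^2$ values of $i_{j+1}$. So at least $\alpha n/(k^2q)$ of the formulas are compatible with a single type. By Lemma \ref{lem:random}, at least $\epsilon\alpha n/(k^2q)$ have a common solution.
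\end{proof}

\begin{claim}
$T$ is amenable.
\end{claim}
\begin{proof}
It suffices to consider the type of a tuple $a$ enumerating a finite closed set $A$. Let $\Omega$ be the compact space of global nonforking extensions of $\tp_0(a)$ in $T_0$. Since $T_0$ is stable, $\Omega$ carries a regular Borel probability measure $\nu$ that is invariant under all $\cL_0$-automorphisms of $\M$ (see \cite[Fact 1.2 and Remark 1.3]{CHK}).

Given $p\in\Omega$, let $a^*\models p$ enumerate the closed set $A^*$, and color $A^*$ in the same way as $A$. By Remark \ref{rem:amalg}, with $D=\acl_0(\emptyset)$, the union of this coloring with $R^\M$ is good. Let $\hat{p}$ be the resulting type $\tp(a^*/\M)$. Then $\hat{p}$ extends $\tp(a)$, and the map $p\mapsto\hat{p}$ commutes with $\Aut(\M)$.

For any finite tuple $b$ from $\M$, we have $\acl_0(a^*b)\cap\M=\acl_0(b)$. So the colored cells of $\acl_0(a^*b)$ are those of $A^*$ and those of $\acl_0(b)$. Thus the restriction of $\hat{p}$ to $b$ depends only on the restriction of $p$ to the finite set $\acl_0(b)$. It follows that $p\mapsto\hat{p}$ is continuous, and the pushforward of $\nu$ is an invariant measure extending $\tp(a)$.
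\end{proof}

It remains to find the formula. Fix a small model $M$. Choose a vertex $v$ with $|\acl_0(v)|$ maximal, and a neighbor $w\notin\acl_0(v)$. Then $v\notin\acl_0(w)$ by maximality. Let $A$ and $A'$ enumerate $\acl_0^{\eq}(v)$ and $\acl_0^{\eq}(w)$.

Let $\mathcal{T}$ be the tree in which every node has degree $\aleph_0$, with its nodes partitioned into \emph{even} and \emph{odd} ones. We construct tuples $A_t$, for $t\in\mathcal{T}$, such that $A_sA_t\equiv^0AA'$ whenever $s$ is even and $t$ is adjacent to $s$. Begin by placing $A$ and $A'$ on an edge. Then add one leaf at a time, choosing the new tuple independent from all previous ones over the tuple at its neighbor. By induction and transitivity, the branches at any node $t$ are independent over $A_t$. So by stationarity, the type of the sequence of tuples along a path depends only on the length of the path and the parity of its first node. Let $v_t$ be the coordinate of $A_t$ corresponding to $v$ or $w$. All even tuples enumerate $\acl_0^{\eq}(\emptyset)$ in the same way, as do all odd ones. Thus $\stp_0(v_sv_t)$ depends only on the parity of $s$ and the distance from $s$ to $t$.

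We may assume $(v_t)_{t\in\mathcal{T}}$ is independent from $M$ in $T_0$. By the extension property, we may also assume that the only colored cells in $\acl_0(M,(v_t)_{t\in\mathcal{T}})$ are those of $M$. Then $\tp(v_sv_t/M)$ is determined by $\stp_0(v_sv_t)$. By $\aleph_0$-categoricity, there are only finitely many such strong types.

\begin{claim}
If $s,t\in\mathcal{T}$ are at distance $3$, then $R(x,v_s)\wedge R(x,v_t)$ does not fork over $\emptyset$, but is universally measure zero over $M$.
\end{claim}
\begin{proof}
Distinct neighbors of a node $u$ are assigned distinct vertices, since these vertices are independent and non-algebraic over $A_u$. So if $v_s$ and $v_t$ were adjacent, then the vertices at the neighbors of the two ends of an edge of $\mathcal{T}$ would form an infinite complete bipartite graph. Thus they are not adjacent, and the formula has a solution $o$ by the extension property. Since $o\indz_\emptyset v_sv_t$, the formula does not divide over $\emptyset$ by Claim \ref{claim:simple}. Since $T$ is simple, it does not fork over $\emptyset$ \cite{Kim}.

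Let $\mu$ be an $\Aut(\M/M)$-invariant measure in $x$. For $u\in\mathcal{T}$, let $f_u\in L^2(\mu)$ be the indicator function of $R(x,v_u)$. Then $\langle f_u,f_{u'}\rangle$ depends only on the parity of $u$ and the distance from $u$ to $u'$, and it takes finitely many values. It is $0$ when $u$ and $u'$ are adjacent, since $R^\M$ is good. We need to show that it is $0$ at distance $3$. Let $e_j$ be its value for two even nodes at distance $2j$, and set
\[
D_j=e_j-2e_{j+1}+e_{j+2}.
\]

Fix a node $u$, and infinitely many rays from $u$ that meet only at $u$. Let $u(l,j)$ be the node at distance $j$ from $u$ on the $l$th ray. For $j\geq 0$ of the same parity as $u$, these nodes are even, and we define
\[
g_j=\lim_{n\to\infty}\frac{1}{n}\sum_{l<n}f_{u(l,j)}.
\]
The limit exists in norm, since the summands have equal norms and equal pairwise inner products. Moreover $\langle g_j,g_{j'}\rangle=e_{(j+j')/2}$.

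Taking $u$ of the same parity as $j$, we get $D_j=\|g_j-g_{j+2}\|^2\geq 0$. So $(e_j)_{j<\omega}$ is a bounded convex sequence, and hence is non-increasing. It takes finitely many values, and so $D_j=0$ for all large $j$. Next, for $j\geq 1$, take $u$ of the opposite parity to $j$. Then
\[
D_j=\langle g_{j-1}-g_{j+1},\,g_{j+1}-g_{j+3}\rangle\leq\sqrt{D_{j-1}D_{j+1}}
\]
by Cauchy--Schwarz. By downward induction, $D_j=0$ for all $j\geq 1$. In particular, if $u$ is odd then $g_1=g_3$. Therefore
\[
\mu(R(x,v_s)\wedge R(x,v_t))=\langle f_u,g_3\rangle=\langle f_u,g_1\rangle=0.\qedhere
\]
\end{proof}

The four claims above prove our last result.

\begin{theorem}\label{thm:omega}
There is an $\aleph_0$-categorical, simple, amenable FHP theory such that, for every small model $M$, some formula does not fork over $\emptyset$ and is universally measure zero over $M$, and hence over $\emptyset$.
\end{theorem}

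Theorem \ref{thm:rank1} has the smallest possible rank, and Theorem \ref{thm:omega} has the fewest possible types. We do not know if these features can be combined, or if one can avoid Hrushovski's construction.

\begin{question}
Let $T$ be an amenable FHP theory. Must every formula that is universally measure zero over $\emptyset$ fork over $\emptyset$, under either of the following assumptions?
\begin{enumerate}[$(1)$]
\item $T$ is $\aleph_0$-categorical and supersimple.
\item $T$ is the theory of a homogeneous structure in a finite relational language.
\end{enumerate}
\end{question}

\end{document}
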